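\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}

\title{Configurational Density of States for Many-Component Systems:\\
Closed Links and the Limit of the Quasi-Chemical Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a binary alloy, the configurational density of states (CDOS) along one pair
correlation is nearly gaussian, with a small correction set by closed triplets.
Here we treat an equiatomic system of $q$ components on $N$ sites, where $q$ may
grow as fast as a constant times $N^{1/3}$. We determine, with relative error
tending to zero, the number of configurations having exactly prescribed values of
all $q(q-1)/2$ independent pair counts. It is Guggenheim's quasi-chemical
expression times an explicit factor that involves only the triangles and
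four-cycles of the lattice. For coordination number $z$ and $M$ triangles per
pair, the total variation distance between the CDOS and the quasi-chemical
distribution is $\operatorname{erf}(\sigma/\sqrt8)+o(1)$, where
$\sigma^2=M^2q^3/(6zN)$. Closed triplets therefore change the landscape at leading
order when $q^3$ becomes comparable with $N$. The formula also counts the
structures whose pair correlations are exactly those of the random alloy.
\end{abstract}
\maketitle

\section{Introduction}
For a classical alloy on a fixed lattice, the energy can be expanded in
correlation functions \cite{ce}. Equilibrium averages then become weighted sums
over the configurational density of states (CDOS), which is the number of atomic
arrangements with given correlations. The CDOS does not depend on the interactions
or on temperature, so one would like to read it off from the geometry of the
lattice. Yuge, Taikei and Takeuchi \cite{ytt} took this step for one pair
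correlation of an equiatomic binary system. They found that, at leading order in
the number of sites $N$, the even moments are gaussian and the odd moments are
proportional to the number $M$ of triangles through a pair.

Exact finite-size moments were obtained afterwards \cite{oy}, as were low-order
moments for multicomponent systems \cite{multi}. In probability theory, asymptotic
normality of the number of like pairs has been characterized on general graphs
\cite{bdm,athreya}. Point probabilities of a single count have been estimated for
lattice fields \cite{dt} and for dense graphs \cite{ksss,bpst}. None of these works
gives the joint CDOS when the number of correlations grows with $N$. The local
limit theorem of Ref.~\onlinecite{klp} allows a growing dimension, but concerns
linear statistics in a gaussian regime. An alloy of $q$ species has $q(q-1)/2$
independent pair counts, and in a supercell of a high-entropy alloy $q^3$ is
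easily comparable with $N$.

In the present study we prove an asymptotic formula, Eq.~(\ref{main}), for the
individual values of this joint CDOS, for all $q=O(N^{1/3})$ and on any lattice
of constant coordination number. It counts the structures that are exactly
quasirandom \cite{sqs} for the chosen pair, Eq.~(\ref{sqs}). It also gives a sharp
threshold, with its transition profile, for the validity of the quasi-chemical
formula \cite{gug}, Eq.~(\ref{tv}). The derivation combines the cluster expansion
\cite{kp} with a saddle-point analysis in growing dimension, in the tradition of
McKay and Wormald \cite{mw}. A threshold governed by triangles, with an
error-function profile, is known for Wishart matrices \cite{bder,rr}, and
Eq.~(\ref{tv}) is a lattice counterpart of it.

\section{Derivation and Applications}
We represent the lattice and the chosen pair figure by a simple graph with $N$
sites, fixed coordination number $z\ge2$, and $m=zN/2$ pairs. Periodicity is not
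needed. The graph has $T=mM/3$ triangles and $Q=mS/4$ four-cycles, so that $M$ and
$S$ are their mean numbers through a pair. Each of $q\ge2$ species occupies
$n=N/q$ sites.

Let $E_{ab}$ count the ordered adjacent sites occupied by species $a$ and $b$. Put
$k_{ab}=E_{ab}$ for $a<b$ and $k_{aa}=E_{aa}/2$. We call $E$ admissible if it is a
symmetric matrix of nonnegative integers with even diagonal and row sums $zn$. The
CDOS $g(E)$ is the number of configurations with matrix $E$. We compare it with
the quasi-chemical expression
\begin{equation}\label{qc}
g_0(E)=\frac{N!}{n!^q}\,\frac{(zn)!^q}{(zN)!}\,
\frac{m!\,2^{\sum_{a<b}k_{ab}}}{\prod_{a\le b}k_{ab}!}.
\end{equation}
Like $g$, it sums to $N!/n!^q$. Define
\[
\mu=\frac{zN}{q^2},\qquad s=\frac1{zN},\qquad
f^*_{ab}=\frac{E_{ab}}\mu-1,\qquad \Pi=\frac{f^*}q .
\]
The numbers $-f^*_{ab}$ are the Warren--Cowley parameters, and $\Pi$ has zero row
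sums. We fix any constant $K$, put $\delta=0.01$, and consider admissible $E$ with
\begin{equation}\label{range}
q^3\le KN,\qquad \max_{a,b}|f^*_{ab}|\le N^{-1/6+\delta},\qquad \tr\Pi^4\le K/N .
\end{equation}
We show later that, for large $K$, most configurations satisfy the last two
conditions. The first gives $\mu\ge cN^{1/3}$ and $n\ge cN^{2/3}$.

Constants $C,c>0$ and all error terms depend only on $z$ and $K$. A small constant
$\eta>0$ is fixed in terms of $z$, and a constant written in front of a power of
$\eta$ depends only on $z$. We call a quantity negligible if it is
$O(e^{-cN^{2/3}})$. The all-ones vector and matrix are $\one$ and $J$. Products and
sums involving $k_{ab}$ run over $a\le b$.

\emph{Expansion in links.}
For a complex symmetric matrix $W=J+f$, let
\[
Z(W)=q^{-N}\sum_\omega\prod_{\text{pairs }xy}W_{\omega_x\omega_y},
\]
summed over all assignments $\omega$ of species to sites. Write $u_a$ for the mean
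of row $a$ of $f$, a bar for the mean over all indices, and $\|f\|_p$ for the $L^p$
norm under that mean. Let $r(f)$ be the largest root-mean-square of a row. For a
simple graph $H$, let $t(H,f)$ be the mean of $\prod_{xy\in H}f_{\omega_x\omega_y}$.

Expanding the product shows that $Z$ is the partition function of site-disjoint
connected subgraphs $H$ with activities $t(H,f)$. A subgraph with $e$ edges
contains a matching of at least $e/2z$ edges. Hence
$|t(H,f)|\le3^e\|f\|_1^{e/2z}$ when $\|f\|_\infty\le3$ and $\|f\|_1\le1$. The
cluster expansion \cite{kp} therefore converges once $\|f\|_1$ is below a constant
depending on $z$. Collecting its terms with one and two edges gives
\begin{equation}\label{expand}
\log\bigl(Z\bar W^{-m}\bigr)=\binom z2N\bigl(\overline{u^2}-\bar f^2\bigr)+F(f),
\qquad F=\sum_{e(H)\ge3}c_H\,t(H,f).
\end{equation}
Here $H$ runs over simple graphs of maximum degree at most $z$ without isolated
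vertices, and $\sum_{e(H)=e}|c_H|\le C^eN$. For connected $H$, $c_H$ is its number
of copies in the lattice. Products of activities, and powers of $\bar f$, appear
as disconnected $H$.

In this domain we have, with $C$ depending only on $z$,
\begin{gather}
|D^2F[g_1,g_2]|\le CNr(f)\|g_1\|_2\|g_2\|_2,\qquad
|\partial F/\partial f_{ab}|\le C\mu\,r(f)^2,\label{der}\\
\Bigl|F-n\sum_a\sum_{j\ge3}\binom zju_a^j\Bigr|\le CN\|f\|_2^3.\label{star}
\end{gather}
To see this, place $g_1$, $g_2$ and $f$ on three edges of $H$. If the three edges
do not form a star, the Cauchy--Schwarz inequality bounds the mean absolute
product by $\|g_1\|_2\|g_2\|_2\|f\|_2$. If they form a star, averaging over the
leaf carrying $f$ gives the same bound with $r(f)$ in place of $\|f\|_2$. Every $H$
other than a star contains a triple of the first kind, and the stars give the sum
in Eq.~(\ref{star}). If the endpoints of one edge are pinned to $a,b$, two further
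edges each retain a free endpoint and together contribute at most $r(f)^2$. In all
cases a matching of at least $e/2z-6$ edges avoids the three chosen edges, which
makes the sum over $H$ converge.

\emph{Fourier inversion.}
Put $W^*=E/\mu$ and $W_{ab}=W^*_{ab}e^{i\theta_{ab}}$. The row sums of $E$ fix the
composition, so
\[
q^{-N}g(E)=\int Z(W)\prod W_{ab}^{-k_{ab}}\frac{d\theta_{ab}}{2\pi}.
\]
The integrand is invariant under a global phase. It is also invariant under
$W\mapsto W^\zeta$, where $W^\zeta_{ab}=\zeta_a\zeta_bW_{ab}$ and each $\zeta_a$ is
a $z$th root of unity. With $A=\max_\zeta|\overline{W^\zeta}|$, we first show that
\begin{equation}\label{global}
|Z(W)|\le Z(W^*)\,e^{-cN(1-A)}.
\end{equation}

The ratio $Z(W)/Z(W^*)$ is the mean of a product of phases under the Gibbs measure
with weights $W^*_{ab}\in[1/2,2]$. Choose $N/(z^2+1)$ or more sites at mutual
distance at least three, and condition on all other sites. A chosen site whose
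neighbors have species $\mathbf b=(b_1,\dots,b_z)$ contributes a factor of modulus
at most $1-cD(\mathbf b)$, where
\[
D(\mathbf b)=q^{-2}\sum_{a,a'}\Bigl[1-\cos\sum_j(\theta_{ab_j}-\theta_{a'b_j})\Bigr].
\]
Given the other neighborhoods, $\mathbf b$ has density at least $c$ relative to the
uniform law. The ratio therefore has modulus at most $e^{-cN\bar D}$.

Write $U_{ab}=e^{i\theta_{ab}}$, and let $\approx$ mean equality up to mean-square
error $O(\bar D)$. Then $\prod_jU_{ab_j}/U_{a'b_j}\approx1$. Resampling $b_1$ gives
$U_{ab}U_{a'b'}\approx U_{ab'}U_{a'b}$. For a suitable fixed choice of $a',b'$ this
reads $U_{ab}\approx x_ax'_b$, with unimodular factors. Symmetry forces
$x'_b\approx\gamma x_b$, and substituting back shows that $x_a^z$ is approximately
constant. Thus $U_{ab}\approx\gamma'/(\zeta_a\zeta_b)$ for some $\zeta$. Hence
$1-A\le C\bar D$, which proves Eq.~(\ref{global}).

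The maximizing $\zeta$, taken modulo constants, divides the torus into $z^{q-1}$
cells with equal integrals; ties have measure zero. Let $\mathcal V$ be the part of
the cell $\zeta=\one$ on which $|\bar W|\ge1-\eta$. There we may insert the factor
$m!\,e^{m\bar W}/(m\bar W)^m$, because its average over the global phase is one.
Put $\mu_{ab}=\mu$ for $a<b$ and $\mu_{aa}=\mu/2$, and define
\[
\mathcal M=m!\prod\frac{(\mu_{ab}/m)^{k_{ab}}}{k_{ab}!},\qquad
d\nu=\prod\frac{k_{ab}!}{k_{ab}^{k_{ab}}}
e^{k_{ab}(e^{i\theta_{ab}}-i\theta_{ab})}\frac{d\theta_{ab}}{2\pi}.
\]
We obtain
\begin{equation}\label{cell}
\frac{g(E)}{q^Nz^{q-1}\mathcal M}=\int_{\mathcal V}Z\bar W^{-m}\,d\nu+\text{negligible}.
\end{equation}
The discarded part is controlled by Eq.~(\ref{global}), together with
$\mathcal M\prod(W^*_{ab})^{k_{ab}}\ge N^{-q^2}$ and
$\log Z(W^*)=O(N\|f^*\|_2^3)=O(N^{1/2+3\delta})$. Since $q/n\to0$, Stirling's
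formula gives
\begin{equation}\label{stirling}
g_0(E)=q^N\mathcal M\,z^{(q-1)/2}\,(1+o(1)).
\end{equation}

\emph{Control of individual rows.}
Let $r_a=1+u_a$ and $\rho_a=1-\Re r_a$. Since $|r_a|\le1$, we have
$|u_a|^2\le2\rho_a$. The mean square of row $a$ of $f-f^*$ is comparable with
$\rho_a$. Call an entry large if $|\theta_{ab}|>\eta$, and let $\mathcal R$ be the
region where each row has at most $\eta^2q$ large entries. On $\mathcal R$ we have
$\rho_a\le C\eta^2$ and $r(f)\le C\eta$. Outside $\mathcal R$ some row has
$\rho_a\ge c\eta^4$.

If $\zeta$ differs from $\one$ at a fraction $\beta$ of the indices, then
\begin{equation}\label{gauge}
\overline{W^\zeta}=\bar W+\frac2q\sum_a(\zeta_a-1)r_a+O(\beta^2).
\end{equation}
This shows that $\mathcal R\subset\mathcal V$. Indeed, on $\mathcal R$ we have
$\overline{W^\zeta}=(q^{-1}\sum\zeta_a)^2+O(\eta)$. A maximizing $\zeta$ is
therefore constant, say $1$, apart from a fraction $\beta\le C\eta$. If $\beta>0$,
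Eq.~(\ref{gauge}) gives $|\overline{W^\zeta}|<|\bar W|$.

We now show that $\mathcal V\setminus\mathcal R$ is negligible. The modulus of
$\bar W^{-m}d\nu$ is at most
$N^{q^2}\exp[m(\Re\bar W-1-\log|\bar W|)]\,d\theta$. Together with
Eq.~(\ref{global}), this bounds the integrand on $\mathcal V$ by
$N^{q^2}Z(W^*)e^{-cN\bar\rho}$. Hence only the ball
$\bar\rho\le N^{-1/3}\log^2N$ matters, and there $N\|f\|_2^3=o(n)$.

In the ball, call row $a$ exceptional if $\rho_a>\log^{-10}N$. The set $\mathcal B$
of such rows has size $b\le qN^{-1/3}\log^{12}N$. The entries meeting $\mathcal B$
contribute $-zn\sum_{a\in\mathcal B}\rho_a+O(b^2\mu)$ to the exponent of $|d\nu|$.
Each of the other entries has absolute mass $1+O(1/\mu)$. The quantities $b^2\mu$,
$bq\log N$ and $q^2/\mu$ are all $o(n)$, so summing over $\mathcal B$ gives
\begin{equation}\label{exc}
\int_{\rm ball}\exp\Bigl(zn\sum_{a\in\mathcal B}\rho_a\Bigr)|d\nu|\le e^{o(n)}.
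\end{equation}
Let $h(u)=(1+u)^z-1-zu$. By Eqs.~(\ref{expand}) and (\ref{star}),
\[
\log|Z\bar W^{-m}|=n\sum_a\Re h(u_a-\bar f)+o(n).
\]
We have $\Re h(u_a-\bar f)\le C(\rho_a^{3/2}+\bar\rho^{3/2})$, so the ordinary rows
contribute at most $o(n)$ in total. The exceptional rows contribute
\[
n\sum_{a\in\mathcal B}\bigl(z\rho_a+\Re r_a^z-1\bigr)+o(n),
\]
and $\Re r_a^z\le1$ for each of them.

Outside $\mathcal R$, one exceptional row has $r_a$ bounded away from $1$. This
$r_a$ is also bounded away from the other $z$th roots of unity. Otherwise
Eq.~(\ref{gauge}), applied to that row alone, would increase $|\bar W|$ and
contradict $\theta\in\mathcal V$. (Here $\bar W=1+o(1)$, and $q$ is large because
$b\ge1$.) Thus $\Re r_a^z\le1-c$ for this row, and Eq.~(\ref{exc}) bounds the
integral by $e^{-cn}$. We may replace $\mathcal V$ by $\mathcal R$ in
Eq.~(\ref{cell}).

\emph{Reduction to a positive measure.}
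The absolute mass of $\nu$ can be exponentially large in $q^4/N$, so cancellations
must be removed before $F$ is approximated. Let $y$ be a standard gaussian vector
in the subspace $\sum y_a=0$. Put $\tau^2=(z-1)/zn$ and
$\epsilon_{ab}=\tau(y_a+y_b)$. The quadratic term of Eq.~(\ref{expand}) satisfies
\[
\exp\Bigl[\binom z2N\bigl(\overline{u^2}-\bar f^2\bigr)\Bigr]
=\Bigl\langle\exp\sum\epsilon_{ab}k_{ab}e^{i\theta_{ab}}\Bigr\rangle_y .
\]
We restrict this average to $\|y\|_\infty\le\eta^2\sqrt n/2$, so that
$|\epsilon_{ab}|\le\eta^2$. By the Cauchy--Schwarz inequality and
Eq.~(\ref{star}), the resulting error is at most
\[
e^{-c\eta^4n+o(n)}\int_{\mathcal R}\exp\Bigl(Cn\sum_a\rho_a^{3/2}\Bigr)|d\nu|.
\]
On $\mathcal R$ we have $C\rho_a^{3/2}\le z\rho_a/4$. The part outside the ball is
then negligible, and the part inside is $e^{o(n)}$ by Eq.~(\ref{exc}). The error
is thus negligible.

Substitute $w_{ab}=k_{ab}(1+\epsilon_{ab})e^{i\theta_{ab}}$. Dropping indices, the
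measure of one entry becomes
\[
(1+\epsilon)^k\;k!\,e^ww^{-k-1}\frac{dw}{2\pi i},
\qquad\text{with}\quad W=\frac{W^*w}{k(1+\epsilon)} .
\]
Apart from the factor $(1+\epsilon)^k$, its total integral is one. Membership in
$\mathcal R$ depends only on which entries are large. We may therefore deform each
arc $|\arg w|\le\eta$, keeping its endpoints, into two radial segments and the
central curve
\begin{equation}\label{curve}
w=\Bigl(k+\frac13\Bigr)e^{\lambda(\theta)+i\theta},\qquad
\lambda(\theta)=\log\frac{\theta}{\sin\theta},\qquad|\theta|\le\eta .
\end{equation}
Throughout, $f$ stays in the convex set where $\|f\|_\infty\le3$ and
$r(f)\le C\eta$.

On the segments and on the large arc, the measure has modulus at most
$C\sqrt k\,e^{-ck\theta^2}|dw|/k$, where $\theta=\arg w$. By Eq.~(\ref{der}),
moving such an entry to any point of the central curve changes $F$ by at most
$C\mu\eta^2|\theta|$. Since $|\theta|\ge\eta$, each such entry costs a factor
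$e^{-c\mu}$. All terms containing these entries therefore sum to
$O(q^2e^{-c\mu})$ times the absolute integral with every entry central.

On the central curve $e^ww^{-k-1/3}$ is positive. The remaining phase is
$\psi=\theta/3-\arctan\lambda'(\theta)$, which is odd and $O(\theta^3)$. The
modulus is proportional to $e^{-(k+1/3)V(\theta)}$ times a fixed smooth positive
even function, where
\[
V=1-\theta\cot\theta+\lambda=\theta^2/2+O(\theta^4).
\]
The complex integral over the curve is $1+O(e^{-ck})$, so the absolute mass is
$1+O(k^{-3})$. As $q^2/\mu^3\to0$, the product of the masses tends to one. Under
the normalized modulus, $\sum\psi(\theta_{ab})\to0$ in probability, and
\begin{equation}\label{noise}
\langle w/k-1\rangle=O(k^{-2}),\qquad
\langle(w/k-1)^2\rangle=-1/k+O(k^{-2}).
\end{equation}

The factors $(1+\epsilon)^k$ combine into $\exp[-(z-1)|y|^2/2+F_0(y)]$, where
\[
F_0=-\tfrac{z-1}2\,y^{\mathsf T}\Pi y
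+\sum k_{ab}\bigl[\log(1+\epsilon_{ab})-\epsilon_{ab}+\epsilon_{ab}^2/2\bigr].
\]
The first part changes the variance of $y$ to $1/z$ and produces a factor
$z^{-(q-1)/2}$. Combining this with Eqs.~(\ref{cell}) and (\ref{stirling}) gives
\begin{equation}\label{positive}
\frac{g(E)}{g_0(E)}=\bigl\langle e^{F+F_0+i\sum\psi}\bigr\rangle
+o(1)\bigl\langle|e^{F+F_0}|\bigr\rangle+\text{negligible}.
\end{equation}
The average is now over a probability measure. The $\theta_{ab}$ are independent,
and $y$ is an independent gaussian of variance $1/z$ in its subspace, conditioned
on the above cube.

In the variables $x=(\sqrt\mu\,\theta,y)$ this measure is uniformly log-concave on
a convex set. It therefore satisfies a logarithmic Sobolev inequality with a
constant depending only on $z$ \cite{be}. This implies the Poincar\'e inequality,
gaussian concentration of Lipschitz functions, and, for real $\Psi$, the
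inequality \cite{bg}
\begin{equation}\label{bg}
\bigl\langle e^{\Psi-\langle\Psi\rangle}\bigr\rangle
\le\bigl\langle e^{C|\nabla_x\Psi|^2}\bigr\rangle .
\end{equation}
The map $x\mapsto f$ has Lipschitz constant $CN^{-1/2}$ for the norm $\|\cdot\|_2$.
Hence, for a function $P(f)$,
\[
|\nabla_xP|\le C\,\Gamma(P),\qquad
\Gamma(P)=N^{-1/2}\sup_{\|g_1\|_2=1}|DP[g_1]| .
\]

\emph{The contributing links.}
Let $Y_{ab}=W^*_{ab}(w_{ab}-\langle w_{ab}\rangle)/(qk_{ab})$ and $B=\Pi+Y$. The
entries of the symmetric matrix $Y$ are independent and centered, with
$\langle|Y_{ab}|^j\rangle=O(s^{j/2})$. By Eq.~(\ref{noise}),
\begin{equation}\label{Y}
\langle Y_{ab}^2\rangle=-s(1+\delta_{ab})W^*_{ab}\,(1+O(1/\mu)),\qquad
\sum_b\langle Y_{ab}^2\rangle=-sq+O(s).
\end{equation}

Write $\|\cdot\|_{S_p}$ for the Schatten norm. The symbol $N^{a+}$ stands for
$O(N^{a+j\delta})$ with $j\le7$ in every estimate below; note that $7\delta<1/12$.
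We have $\langle\|Y\|_{S_4}^4\rangle\le Cs^2q^3$. Concentration then shows that,
outside an event of probability smaller than every power of $1/N$,
$\|y\|_\infty\le\log N$ and
\begin{equation}\label{typ}
\|qB\|_\infty=N^{-1/6+},\quad\|B\one\|_\infty=N^{-1/3+},\quad
|\one^{\mathsf T}B\one|/q=N^{-1/2+},\quad\|B\|_{S_4}\le CN^{-1/4}.
\end{equation}
We call this the typical event. Its complement does not affect the polynomial
moments used below.

With $\Lambda=\tau\operatorname{diag}(y)$, the matrix $\phi=f/q$ is
\begin{equation}\label{phi}
\phi=B-(\Lambda J+J\Lambda)/q-(\Lambda B+B\Lambda)+R .
\end{equation}
On the typical event the three corrections have entries of size
$q^{-1}N^{-1/3+}$, $q^{-1}N^{-1/2+}$ and $q^{-1}N^{-2/3+}$. Consequently $\phi$
also obeys Eq.~(\ref{typ}), and $u=B\one-\tau y+N^{-1/2+}$ entrywise.

These bounds leave only five graphs in $F$. Averaging over a leaf of $H$ gives a
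factor $\|u\|_\infty$. Averaging over both endpoints of one edge gives the
operator norm of $\phi$, which is at most $\|\phi\|_{S_4}$. Other edges are bounded
by $\|f\|_\infty$. We find:
\begin{itemize}
\item All graphs with seven or more edges contribute $N^{-1/6+}$ to $F$.
\item Graphs with six edges, connected graphs with five edges and a leaf, and
trees with four edges have $t=N^{-13/12+}$.
\item The five-cycle and the four-cycle with a chord have
$|t|\le\|f\|_\infty\|\phi\|_{S_4}^4=N^{-7/6+}$.
\item A single edge has $t=N^{-1/2+}$, and any larger connected graph has
$t=N^{-2/3+}$. (For the triangle use $\|\phi\|_{S_2}\|\phi\|_{S_4}^2$.) Hence
disconnected graphs with at least three edges have $t=N^{-7/6+}$.
\end{itemize}
The five survivors are the triangle, the four-cycle, the three-edge star, the
three-edge path, and the triangle with a pendant edge. Their values of $t$ are,
in this order,
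\[
\tr\phi^3,\qquad\tr\phi^4,\qquad\overline{u^3},\qquad
u^{\mathsf T}\phi u/q,\qquad\sum_au_a(\phi^3)_{aa}.
\]

The rest of $F$ is $o(1)$. This remains true under complex perturbations of $f$
of norm $\|\cdot\|_2\le N^{-1/2}$, which preserve Eq.~(\ref{typ}) up to constants.
By Cauchy's estimate, the rest also has $\Gamma=o(1)$. For the triangle,
$\Gamma(Nt)\le C\sqrt N\|\phi\|_{S_4}^2=O(1)$. For the other four graphs,
\begin{equation}\label{grad}
\Gamma(Nt)\le C\sqrt N\bigl(\|u\|_\infty^2+\|u\|_\infty\|\phi\|_{S_4}
+\sqrt q\,\|\phi\|_{S_4}^3\bigr)=N^{-1/12+}.
\end{equation}
Thus $\Gamma(F)=O(1)$ on the typical event.

Insert Eq.~(\ref{phi}) into the five terms. Use H\"older's inequality for Schatten
norms, together with $\sum y_a=0$ and $\tr(\Lambda J+J\Lambda)^3=0$. Up to an error
$N^{-1/12+}$, $F$ equals $T\tr B^3+Q\tr B^4$ plus a bounded linear combination of
\begin{equation}\label{types}
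n\sum_av_av'_av''_a,\qquad n\,v^{\mathsf T}Bv',\qquad N\sum_av_a(B^3)_{aa},
\end{equation}
where each vector is $B\one=Y\one$ or $\tau y$.

The terms (\ref{types}) tend to zero in probability. Their gradients obey the bound
(\ref{grad}), so their variances vanish by the Poincar\'e inequality. Their means
also vanish:
\begin{itemize}
\item Terms odd in $y$ have mean zero. Terms quadratic in $y$ have mean
$O(|\tr\Pi|)=o(1)$.
\item Without $y$, every entry of $Y$ must occur at least twice. The first mean is
then $O(nq^2s^{3/2})=o(1)$, and the second is $O(\|f^*\|_\infty+nq^2s^{3/2})=o(1)$.
\item In the third term, $\langle Y_{ab}(B^3)_{aa}\rangle$ equals
$2\langle Y_{ab}^2\rangle\langle(B^2)_{ab}\rangle$ up to
$O(s\|f^*\|_\infty^2/q^2+s^2)$. Its mean is therefore
$O(q\|\Pi^2\|_{S_2}+\|f^*\|_\infty^2+sq^2)=o(1)$.
\end{itemize}
Likewise $F_0$ has mean $O(|\tr\Pi|+N\tau^4)$ and typical gradient $N^{-1/12+}$, so
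$F_0\to0$ in probability.

The term $Q\tr B^4$ is also concentrated at its mean, by Eq.~(\ref{grad}). In that
mean, crossing pairings and third moments contribute $o(1)$. Equation~(\ref{Y})
then gives
\begin{equation}\label{four}
Q\tr B^4=Q\bigl(\tr\Pi^4-4sq\tr\Pi^2+2s^2q^3\bigr)+o_P(1).
\end{equation}

In $\tr B^3$, the monomials that are not multilinear in $Y$ are those of the form
$B_{aa}Y_{ab}^2$. Replacing $\sum_bY_{ab}^2$ by $-sq$ in them costs $o(1/N)$ in
$L^2$. Hence
\begin{align}
\tr B^3={}&\tr\Pi^3-3sq\tr\Pi+3\tr[(\Pi^2-sqI)Y]\notag\\
&+3\sum_{a\ne c}\sum_b\Pi_{ac}Y_{ab}Y_{bc}
+\sum_{a,b,c\ \text{distinct}}Y_{ab}Y_{bc}Y_{ca}+o_P(1/N).\label{three}
\end{align}
Couple $Y_{ab}$ with $iX_{ab}$ up to an $L^2$ error $o(\sqrt s)$, where the
$X_{ab}$ are independent real gaussians of variance $s(1+\delta_{ab})$. By
multilinearity, we may replace $Y$ by $iX$ in Eq.~(\ref{three}). The three random
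terms are then orthogonal. The first and third are imaginary and the second is
real. Up to $o(N^{-2})$, their variances are
\begin{equation}\label{vars}
18s\tr(\Pi^2-sqI)^2,\qquad18s^2q\tr\Pi^2,\qquad6s^3q^3,
\end{equation}
and each is $O(N^{-2})$.

For a real function $P$ of standard gaussians, the total variation distance to the
normal law of equal mean and variance is at most
$2\sqrt5\,\langle|\nabla P|^4\rangle^{1/4}\langle\|\nabla^2P\|^4\rangle^{1/4}
/\operatorname{Var}P$ \cite{chat}. After multiplication by $T$, our three terms
have gradients bounded in $L^4$. Their Hessians have operator norm
$O(\|\Pi\|+\|X\|)$, which tends to zero in $L^4$. They are therefore asymptotically
jointly gaussian.

It remains to pass to the exponential. Let $\Psi=\Re(F+F_0)$. Then
$|\nabla_x\Psi|\le C\Gamma(F)+|\nabla F_0|$. The right side is bounded on the
typical event. It is $C\eta$-Lipschitz in $x$, by Eq.~(\ref{der}) and the bound
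$\|\nabla^2F_0\|\le C(\|\Pi\|+\eta^2)$. For small $\eta$, concentration and
Eq.~(\ref{bg}) give
\[
\bigl\langle e^{2(\Psi-\langle\Psi\rangle)}\bigr\rangle=O(1),\qquad
\operatorname{Var}\Psi=O(1).
\]
In particular, $\langle\Psi\rangle$ is within $O(1)$ of the deterministic part of
$F$ found above. Once that part is subtracted, $e^{F+F_0}$ is uniformly integrable.
The gaussian terms contribute to the exponent $T^2/2$ times the second variance in
Eq.~(\ref{vars}) minus the other two. The total exponent is $O(N^{1/2})$, so the
negligible errors can be absorbed.

\emph{Final expression.}
We have proved that, for fixed $z$ and $K$ and as $N\to\infty$,
\begin{equation}\label{main}
g(E)=g_0(E)\,e^{\Theta(E)+o(1)},
\end{equation}
where
\begin{align*}
\Theta={}&T\bigl(\tr\Pi^3-3sq\tr\Pi\bigr)
+Q\bigl(\tr\Pi^4-4sq\tr\Pi^2+2s^2q^3\bigr)\\
&-sT^2\bigl(9\tr\Pi^4-27sq\tr\Pi^2+12s^2q^3\bigr).
\end{align*}
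The error is uniform over all simple $z$-regular graphs and all $q$ and admissible
$E$ satisfying Eq.~(\ref{range}). In particular, for large $N$ every such $E$ is
realized by a configuration.

\emph{Binary and ideally random systems.}
For $q=2$, the eigenvalues of $\Pi$ are $0$ and the pair correlation $\xi$.
Equation~(\ref{main}) then gives $\Theta=T\xi^3+(Q-9sT^2)\xi^4+o(1)$ for
$|\xi|=O(N^{-1/4})$. The cubic term corresponds to the third moment $2M/m^2$ of
Ref.~\onlinecite{ytt}.

If $\mu$ is an even integer, the ideally random matrix $E=\mu J$ is admissible.
The number of structures attaining it exactly is
\begin{equation}\label{sqs}
g(\mu J)=g_0(\mu J)\exp\Bigl[\Bigl(\frac S4-\frac{M^2}3\Bigr)\frac{q^3}{zN}+o(1)\Bigr].
\end{equation}
The factorials in $g_0$ must be kept. Their leading Stirling approximation, which
gives the gaussian normalization, misses a factor
$\exp[-q^4/24zN+O(q^3/N)+o(1)]$ at this point.

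\emph{Threshold for the quasi-chemical formula.}
Let $p$ and $p_0$ be $g$ and $g_0$ normalized to probability distributions. To
compare them, we first check that typical configurations lie in the range
(\ref{range}). In the next three paragraphs, averages refer to $p$ on an arbitrary
simple $z$-regular graph.

The positions of two species have the law of independent occupation, conditioned
on an event of probability at least $c/N$. Under independent occupation, $E_{ab}$
is a sum over at most $2z$ matchings, each consisting of independent terms.
Bernstein's inequality therefore shows that the bound on $\max|f^*_{ab}|$ fails
with probability $O(q^2Ne^{-cN^{2\delta}})$.

Next, $\sum E_{ab}^2$ counts couples of oriented pairs carrying the same species.
Identical couples contribute $zN$, other overlapping couples contribute $O(n)$ on
average, and disjoint couples contribute $(zn)^2(1+O(q/N))$ on average. Thus
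$\langle\tr\Pi^2\rangle=sq^2+O(q/N)$. Symmetry among species and the zero row sums
give $\langle(\Pi^2)_{aa}\rangle=O(q/N)$, and $\langle(\Pi^2)_{ac}\rangle=O(1/N)$
for $a\ne c$.

The variance of any function is at most $CN$ times its mean squared change under a
random exchange of two sites \cite{ds}. Such an exchange alters $O(1)$ entries of
$\Pi$ by $O(1/n)$. Their indices are the species of the two sites and their
neighbors, and a random site or a random neighbor of it has uniform species.
Therefore
\[
\sum_{a,c}\operatorname{Var}(\Pi^2)_{ac}
\le CN\Bigl(\frac{\langle\tr\Pi^2\rangle}{qn^2}+\frac1{n^4}\Bigr)\le\frac{Cq^3}{N^2},
\qquad
\operatorname{Var}\tr\Pi^2=O(N^{-4/3+2\delta}).
\]
The second estimate uses the bound on $\max|f^*_{ab}|$. It follows that
$\langle\tr\Pi^4\rangle\le Cq^3/N^2$.

Let $\mathcal W$ be the set of $E$ satisfying the bound on $\max|f^*_{ab}|$,
$\tr\Pi^4\le K_N/N$, and $q|\tr\Pi^2-sq^2|\le N^{-1/4}$. Here $K_N\to\infty$ slowly
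enough for Eq.~(\ref{main}) to remain valid. Then $p(\mathcal W)\to1$ for every
graph. Define
\[
X_3=N(\tr\Pi^3-3sq\tr\Pi),\qquad
X_4=N(\tr\Pi^4-4sq\tr\Pi^2+2s^2q^3).
\]
On $\mathcal W$, the exponent simplifies to
\begin{equation}\label{reduced}
\Theta=t_3X_3+t_4X_4-\frac{t_3^2\sigma_1^2}2+o(1),\qquad
t_3=\frac TN,\quad t_4=\frac{Q-9sT^2}N,\quad\sigma_1^2=\frac{6q^3}{z^3N}.
\end{equation}
Summing Eq.~(\ref{main}) over $\mathcal W$ gives
\begin{equation}\label{mgf}
\sum_{E\in\mathcal W}p_0(E)\,e^{t_3X_3+t_4X_4}=e^{t_3^2\sigma_1^2/2}+o(1).
\end{equation}

The distribution $p_0$ does not depend on the graph, so we can vary the graph to
identify the law of $(X_3,X_4)$. Take disjoint copies of $K_{z+1}$ and $K_{z,z}$ on
chosen fractions of the sites. On the remaining sites take a regular graph with
$O(1)$ triangles and four-cycles, which exists by Ref.~\onlinecite{bol}. In this
way $(t_3,t_4)$ ranges over an open set of the plane, up to errors $O(1/N)$. These
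errors are harmless because $X_3,X_4=O(N^{1/2})$ on $\mathcal W$.

Pass to a subsequence on which $\sigma_1$ converges, and tilt $p_0$ on
$\mathcal W$ by one point of this open set. By Eq.~(\ref{mgf}), the tilted Laplace
transforms converge near the origin, so the tilted laws converge weakly
\cite{cur}. Undoing the tilt gives vague convergence to the law of
$(\sigma_1\mathcal N,0)$, with $\mathcal N$ standard normal. This limit has total
mass one. Hence $p_0(\mathcal W)\to1$ and the convergence is weak.

For the original lattice, Eq.~(\ref{reduced}) now shows that $\log(p/p_0)$ is
asymptotically distributed under $p_0$ as $\sigma\mathcal N-\sigma^2/2$, with
$\sigma=t_3\sigma_1$. The total variation distance is the $p_0$-mean of the bounded
function $(1-p/p_0)_+$. Therefore, whenever $q^3=O(N)$,
\begin{equation}\label{tv}
\frac12\sum_E|p(E)-p_0(E)|=\operatorname{erf}\Bigl(\frac\sigma{\sqrt8}\Bigr)+o(1),
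\qquad\sigma^2=\frac{M^2q^3}{6zN}.
\end{equation}
In this range, the quasi-chemical distribution is asymptotically exact if and only
if $M^2q^3/N\to0$.

Finally, we evaluate the results for nearest-neighbor pairs on representative
lattices:
\begin{center}
\begin{tabular}{lccccc}
\hline
lattice & $z$ & $M$ & $S$ & $\sigma^2$ & exponent in Eq.~(\ref{sqs})\\
\hline
fcc & 12 & 4 & 22 & $2q^3/(9N)$ & $q^3/(72N)$\\
bcc & 8 & 0 & 12 & 0 & $3q^3/(8N)$\\
simple cubic & 6 & 0 & 4 & 0 & $q^3/(6N)$\\
\hline
\end{tabular}
\end{center}
On fcc, the quasi-chemical formula fails for typical configurations once $q^3$ is
comparable with $N$. On bcc and simple cubic lattices it remains correct for
typical configurations at that scale. It does, however, undercount their ideally
random structures by a constant factor, which is due to four-cycles.

\section{Conclusions}
We have determined the joint CDOS of all pair counts of an equiatomic system,
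pointwise in the range (\ref{range}), for up to order $N^{1/3}$ components. The
lattice enters only through its coordination number and its numbers of triangles
and four-cycles. Closed triplets give a vanishing correction near the center of
the binary CDOS, but they alter the many-component CDOS at leading order when
$q^3$ is comparable with $N$, with the profile (\ref{tv}). The derivation gives no
explicit rate for the $o(1)$ errors. It also leaves open how far beyond
$q\sim N^{1/3}$ the quasi-chemical formula survives on triangle-free lattices.

\end{document}
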